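\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cT}{\mathcal T}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{CONWAY SPHERES, PLUMBINGS AND FIBERED LINKS IN $S^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statements of results}

For an oriented link $L$ in $S^3$, let $\chi(L)$ be the largest Euler characteristic of a Seifert surface for $L$, and call a Seifert surface {\it minimal} if it attains this value. (Seifert surfaces may be disconnected, but have no closed components.) One would like to compute $\chi(L)$, and to decide whether $L$ is fibered, by cutting $L$ into simpler pieces. For cutting along tori this is classical \cite{S, EN}. For cutting along a sphere that meets $L$ in four or more points, the main tool is a theorem of D. Gabai.

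\begin{thm}[\cite{G1}]\label{thm:sum}
A Murasugi sum of two Seifert surfaces is minimal exactly when both summands are minimal. It is a fiber surface exactly when both summands are fiber surfaces.
\end{thm}

To apply this theorem one must first find a Murasugi sum. Alternating and almost alternating diagrams supply them, with the following result.

\begin{thm}[\mbox{\cite[Theorem 5.1]{G3}, \cite[Theorems 1.3, 1.5]{GHY}}]\label{thm:ghy}
The surface that Seifert's algorithm produces from an alternating or almost alternating diagram is a fiber surface exactly when it is a Hopf plumbing.
\end{thm}

Other links are harder, even when they are visibly made of two tangles. A minimal surface need not be a plumbing along the sphere between the tangles, and two knots made of the same two tangles can have genera $m$ and $2m-1$ \cite{G2}. Gabai determined the genera of arborescent links \cite{G2} and the fibered pretzel links \cite{G3}, and M. Hirasawa and K. Murasugi treated Montesinos knots \cite{HM}. For an arbitrary tangle, relations among its rational closures were found by M. Scharlemann and A. Thompson \cite{ST2}; see also \cite{Ta, BIRS}.

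In this paper, we determine the genus and the fiberedness of every link with an essential Conway sphere in terms of its two tangles, and we decide exactly when the sphere is a plumbing sphere. No diagram is involved.

A {\it tangle} $T=(B,t)$ is a $3$-ball with a properly embedded oriented $1$-manifold $t$ having four endpoints. Closed components are allowed. Let $E(T)$ be the exterior of $t$, and let $S$ be the four-holed sphere $E(T)\cap\partial B$. We call $T$ {\it essential} if $E(T)$ is irreducible and $S$ is incompressible in it. We write $L=T_1\cup T_2$ for a link obtained from two essential tangles by any gluing that matches the oriented strings.

Two disjoint arcs in $\partial B$ joining the four endpoints have a slope $r\in\mathbb Q\cup\{\infty\}$. Put $\Delta(p/q,p'/q')=|pq'-p'q|$. A slope is {\it admissible} if each of its arcs joins an incoming endpoint to an outgoing one. Adding these arcs to $t$ then gives an oriented link, the {\it closure} $T(r)$. Let $\cT$ be the graph with vertices $(r,n)$, where $r$ is admissible and $n\in\mathbb Z$, and with edges
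$$(r,n)\,\text{---}\,(r,n+1),\qquad (r,0)\,\text{---}\,(r',0)\quad\text{when }\Delta(r,r')=1 .$$
It is a tree, namely the tree of admissible slopes with two rays attached at each vertex (Lemma \ref{lem:tree}). The vertex $(r,n)$ stands for the arcs of slope $r$ together with $|n|$ coherently oriented circles separating them. The sign of $n$ records the orientation of the circles. Let $d$ be the distance in $\cT$.

\begin{thm}\label{thm:main}
Every essential tangle $T$ has an integer $x(T)\ge0$ and a vertex $v(T)=(s(T),n(T))$ of $\cT$ such that, for every link $L=T_1\cup T_2$,
$$-\chi(L)=x(T_1)+x(T_2)+d\bigl(v(T_1),v(T_2)\bigr).$$
\end{thm}

For a knot, the left side is $2g-1$. We call $s(T)$ the {\it characteristic slope} of $T$. It controls plumbing.

\begin{thm}\label{thm:plumb}
The Conway sphere of $L=T_1\cup T_2$ is the plumbing sphere of some minimal Seifert surface if and only if $s(T_1)\ne s(T_2)$.

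In that case, let $r_0,\dots,r_k$ be the path of admissible slopes from $s(T_1)$ to $s(T_2)$. Then $L$ has a minimal Seifert surface obtained by plumbing $R_1,H_1,\dots,H_{k-1},R_2$ in a row. Here $R_1$ and $R_2$ are minimal surfaces for $T_1(r_1)$ and $T_2(r_{k-1})$, and $H_j$ is an unknotted annulus with $\Delta(r_{j-1},r_{j+1})$ half twists.
\end{thm}

Thus, when the slopes differ, $L$ is fibered exactly when these two closures are fibered and every $H_j$ is a Hopf band. If moreover the fibers of the two closures come from diagrams as in Theorem \ref{thm:ghy}, then the fiber of $L$ desums into Hopf bands.

The next theorem also covers equal slopes, where there is no plumbing. An interior vertex $(r,0)$ of a path in $\cT$ is a {\it bad turn} if its two neighbors on the path are $(r,1)$ and $(r,-1)$, or are $(r',0)$ and $(r'',0)$ with $\Delta(r',r'')>2$. In Section 6 we define what it means for $T$ to {\it fiber toward} a neighbor of $v(T)$. It says that a certain sutured manifold inside $E(T)$ is a product.

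\begin{thm}\label{thm:fiber}
Let $c_0,\dots,c_k$ be the path in $\cT$ from $v(T_1)$ to $v(T_2)$. The link $L=T_1\cup T_2$ is fibered if and only if\\
(1) $k\ge1$,\\
(2) $T_1$ fibers toward $c_1$ and $T_2$ fibers toward $c_{k-1}$, and\\
(3) the path has no bad turn.
\end{thm}

The same invariants describe all closures of a tangle but one.

\begin{cor}\label{cor:closure}
Let $T$ be essential, let $r\ne s(T)$ be admissible, and let $r_0,\dots,r_k$ be the path of admissible slopes from $s(T)$ to $r$.\\
(1) $-\chi(T(r))=x(T)+|n(T)|+k-1$, and $\chi(T(s(T)))>\chi(T(r))$.\\
(2) $T(r)$ is fibered if and only if $T(r_1)$ is fibered and $\Delta(r_{j-1},r_{j+1})=2$ for $0<j<k$.\\
(3) $T(r_1)$ is fibered if and only if $T$ fibers toward the next vertex on the path from $v(T)$ to $(r_1,0)$. In particular, if $n(T)\ne0$, then the closures at the admissible neighbors of $s(T)$ are all fibered or all non-fibered.
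\end{cor}

So $s(T)$ is the unique slope whose closure has the largest Euler characteristic. Also $-2x(T)$ is the Euler characteristic of the double of $T$, and (1) then gives $|n(T)|$.

\begin{cor}\label{cor:model}
For every essential tangle $T$ there is an essential arborescent tangle $T'$, with the same boundary, such that $\chi(T\cup U)-\chi(T'\cup U)$ depends neither on the essential tangle $U$ nor on the gluing.
\end{cor}

Theorem \ref{thm:main} is a special case of a gluing formula for the Thurston norm $\|\cdot\|$ of \cite{T}. Along incompressible tori the norm is additive \cite{EN}. A separating surface in a manifold with toral boundary has even Euler characteristic, so the next case is $\chi=-2$. This includes closed surfaces of genus two.

\begin{thm}\label{thm:norm}
Let $M$ be a compact connected oriented irreducible $3$-manifold whose boundary is empty or consists of tori. Let $S$ be a connected properly embedded incompressible surface with $\chi(S)=-2$ that separates $M$ into $M_1$ and $M_2$. Let $\phi\in H^1(M;\mathbb Z)$ be non-zero on each component of $\partial S$.

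There is a connected graph $\Gamma$, depending only on $(S,\phi|_S)$, and there are numbers $x(M_i)$ and vertices $v_i$ of $\Gamma$, depending only on $(M_i,S,\phi|_{M_i})$, such that
$$\|\phi\|=x(M_1)+x(M_2)+d(v_1,v_2).$$
If $\phi$ is a fibered class, then $v_1\neq v_2$.
\end{thm}

Our results do not compute the genus of the one closure $T(s(T))$; see Example 3.3. The dealternator of an almost alternating diagram can have this slope, so we do not determine the genus of every almost alternating link.

The tree of admissible slopes comes from the study of $2$-bridge links \cite{HT}, and it is used for their Thurston norm in \cite{C}. The graph $\Gamma$ is a variant of the complexes of homologous cycles in \cite{BBM, H, Sc}. We keep null-homologous subsystems of curves, and these give the rays. The exchange of subsurfaces in Lemma \ref{lem:connected} is the method of Scharlemann--Thompson \cite{ST1} and O. Kakimizu \cite{K}. Replacing a plumbing square by its complement, which we generalize in Section 6, appears in \cite{Ko}. The new point is Proposition \ref{prop:distance}: on each side of $S$, the least complexity of a surface with prescribed boundary is a distance function.

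Section 2 sets up the graph and the complexity functions, and Section 3 contains examples and the proof of Corollary \ref{cor:model}. Section 4 proves Theorems \ref{thm:main} and \ref{thm:norm}, Section 5 proves Theorem \ref{thm:plumb}, and Section 6 proves Theorem \ref{thm:fiber}. Corollary \ref{cor:closure} is proved at the ends of Sections 5 and 6.

\section{Preliminaries}

All curves and surfaces are transversely oriented. Up to Lemma \ref{lem:edge} we work in the setting of Theorem \ref{thm:norm}. Since $\pi_1(S)$ is non-abelian, $M$ is not a solid torus, and so $\partial M$ is incompressible. For a link $L=T_1\cup T_2$ we take $M=E(L)$ and $M_i=E(T_i)$, and $\phi$ is the linking number with $L$. Then $\|\phi\|=-\chi(L)$.

\medskip\noindent{\bf Definition.}
A {\it system} is a properly embedded $1$-manifold in $S$ which is dual to $\phi|_S$ and meets each component of $\partial S$ in points of one sign. All systems have the same number of arcs, denoted by $a$. A circle is {\it trivial} if it bounds a disk in $S$.

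From a system we obtain a {\it reduced} one by deleting the trivial circles and replacing each family of parallel circles by its algebraic sum. The vertices of $\Gamma$ are the isotopy classes of reduced systems. Every system {\it represents} a vertex.

Two disjoint systems $\gamma,\gamma'$ are {\it adjacent} if they form the common frontier of two complementary parts $A,A'$ of $S$, where the normal of $\gamma$ points into $A$ and the normal of $\gamma'$ points into $A'$. The parts need not be connected. Adjacent surfaces in $M$ are defined in the same way. Two distinct vertices of $\Gamma$ span an edge if they have adjacent representatives.

\medskip
Deleting an innermost trivial circle preserves adjacency, so adjacent representatives can be taken without trivial circles. For a union $Y$ of components of $A$ or $A'$, put
$$\ind Y=\chi(Y)-\tfrac14(\text{number of corners of }Y).$$
Then $\ind A=\chi(A)-a$ and $\ind A+\ind A'=\chi(S)=-2$.

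\begin{lem}\label{lem:index}
If $\gamma,\gamma'$ are adjacent, have no trivial circles, and represent different vertices, then $\ind A=\ind A'=-1$.
\end{lem}

\begin{proof}
Along $\partial S$ the ends of $\gamma$ and $\gamma'$ alternate. So each component $Y$ of $A$ has a multiple of four corners, and it is not a disk without corners. Hence $\ind Y$ is a non-positive integer, and it vanishes only for a rectangle or an annulus without corners.

Suppose $\ind A=0$. Then each component of $A$ makes a curve of $\gamma$ parallel to a curve of $\gamma'$, or joins two oppositely oriented circles of the same system. So $\gamma$ and $\gamma'$ represent the same vertex. The same holds for $A'$, and the lemma follows.
\end{proof}

\noindent{\bf Definition.}
A {\it $\phi$-surface} is a properly embedded surface $G\subset M$, dual to $\phi$, transverse to $S$ and without sphere components, such that $\partial G$ consists of coherently oriented essential curves on each torus and $G\cap S$ is a system. We call $G\cap S$ the {\it trace} of $G$, and the vertex it represents the {\it vertex} of $G$. A $\phi$-surface has no disk components, and $\|\phi\|$ is the least value of $-\chi(G)$.

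A {\it spanning surface} in $M_i$ is a properly embedded surface $\Sigma$, dual to $\phi|_{M_i}$ and without sphere components, whose trace is a system without trivial circles. We require that it meet each annulus of $M_i\cap\partial M$ in spanning arcs, and each torus in coherently oriented essential curves. Its {\it complexity} is $-\chi(\Sigma)+a/2$. For a vertex $c$, let $x_i(c)$ be the least complexity of a spanning surface in $M_i$ with vertex $c$. A surface attaining $x_i(c)$ is {\it optimal}.

\medskip
Such surfaces exist, since a map $S\to S^1$ defining a system extends over $M_i$. The minimum is attained, since a spanning surface has at most $a$ disk components.

We use two consequences of incompressibility repeatedly. First, a sphere in $M$ meets $S$ only in trivial circles and is null-homologous, so discarding it changes neither the class nor the vertex of a surface. Second, we can cancel or create two neighboring oppositely oriented circles in the trace of a spanning surface by attaching or adding an annulus parallel to $S$. This preserves the complexity and creates no sphere. Hence an optimal surface can be given any trace that represents $c$ and has no trivial circles.

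\begin{lem}\label{lem:glue}
The least value of $-\chi(G)$ over the $\phi$-surfaces $G$ with vertex $c$ is $x_1(c)+x_2(c)$.
\end{lem}

\begin{proof}
Given $G$, surger it along the disks in $S$ bounded by innermost trivial circles, and discard spheres. Each surgery raises $\chi$ by $2$ and creates at most one sphere. So $-\chi(G)$ does not increase. At the end, $G\cap M_1$ and $G\cap M_2$ are spanning surfaces with vertex $c$, and their complexities add up to $-\chi(G)$.

Conversely, glue two optimal surfaces with the same reduced trace. The union has no sphere components. It is dual to $\phi$, because $S$ is connected and so $H^1(M)\to H^1(M_1)\oplus H^1(M_2)$ is injective.
\end{proof}

The double $DM_i$ of $M_i$ along $S$ satisfies the hypotheses of Theorem \ref{thm:norm} for the doubled class. Both of its complexity functions equal $x_i$.

\begin{lem}\label{lem:edge}
(1) Two spanning surfaces in $M_i$ with the same vertex have complexities differing by an even integer.\\
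(2) If $c$ and $c'$ span an edge, then $x_i(c')=x_i(c)\pm1$.
\end{lem}

\begin{proof}
(1) We may assume that $\Sigma$ and $\Sigma'$ have the same trace. Glue $\Sigma$ to the mirror image of $\Sigma$, and also to that of $\Sigma'$. The two resulting surfaces in $DM_i$ are homologous and have coherently oriented boundaries. So they have equally many boundary components, and their Euler characteristics have the same parity.

(2) Take adjacent representatives $\gamma,\gamma'$ without trivial circles, and an optimal $\Sigma$ with trace $\gamma$. Attach a copy of $A$ to $\Sigma$ in a collar of $S$. This gives a spanning surface with trace $\gamma'$, and it raises the complexity by $-\ind A=1$. Thus $x_i(c')\le x_i(c)+1$, and the two values have opposite parity by (1). Exchanging $c$ and $c'$ finishes the proof.
\end{proof}

For the rest of this section, $S$ is the four-holed sphere of a tangle.

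\begin{lem}\label{lem:tree}
$\Gamma=\cT$, and $\cT$ is a tree.
\end{lem}

\begin{proof}
A system has two arcs. They form an admissible slope $r$ and their complement is an annulus. So the reduced systems are the $(r,n)$.

Suppose that adjacent systems without trivial circles represent $(r,n)\ne(r',n')$. If $r\ne r'$, then $\Delta(r,r')=1$, since the arcs are disjoint. The arcs of either system would cross any circle of the other, so $n=n'=0$. If $r=r'$, then all circles lie in an annulus complementary to the four arcs. An arc spanning this annulus alternately enters and leaves $A$, so $|n-n'|=1$. Conversely, the list below shows that all these pairs are adjacent.

Slopes fall into three classes according to how they pair the endpoints. Two classes are admissible, and every Farey triangle has one vertex in each class. The Farey neighbors of an inadmissible slope form a line of admissible slopes. So Farey paths can be pushed off inadmissible slopes, and $\cT$ is connected. An embedded cycle of Farey edges bounds a union of triangles with all vertices on the cycle, so it contains an inadmissible slope. Hence $\cT$ has no cycle.
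\end{proof}

We list the reduced systems that are adjacent to a reduced system $c=(r,n)$ and represent its neighbors. Cut $S$ along $c$ to obtain $Y$. Each curve of $c$ leaves a {\it front} copy, on the side to which its normal points, and a {\it back} copy. An adjacent system divides $Y$ into $A$, containing the front copies, and $A'$, containing the back copies. Consecutive circles in one component of $Y$ would be oppositely oriented, so each component contains at most one circle. This leaves the following possibilities.

\smallskip
{\bf (a) $n=0$.} Here $Y$ is an annulus, with a front arc and a back arc at each end. For $p\in\mathbb Z$, let $D_p$ be the system for which $A$ is a strip that joins the two front arcs and winds $p$ times around $Y$. These are the neighbors $(r',0)$, and $\Delta(D_p,D_q)=2|p-q|$. There are two more systems $D_+$ and $D_-$, each made of the core of $Y$ and two boundary parallel arcs. For these, $A$ consists of a rectangle along one front arc and an annulus containing the other front arc. They represent $(r,\pm1)$.

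{\bf (b) $n\ne0$.} Here $Y$ consists of two end annuli $Y_1,Y_2$ and $|n|-1$ middle annuli. Each $Y_i$ has a front arc and a back arc at one end. The other end is a back circle in $Y_1$ and a front circle in $Y_2$. In each middle annulus, $A$ is a collar of the front circle. For the neighbor with $|n|-1$ circles, $A\cap Y_1$ is a rectangle along the front arc, and $A'\cap Y_2$ is a rectangle along the back arc. For the neighbor with $|n|+1$ circles, $A\cap Y_1$ is an annulus containing the front arc, and $A'\cap Y_2$ is an annulus containing the back arc; these two annuli miss the front and back circles.

\section{Examples}

The examples use the results stated in Section 1. Nothing in Sections 4--6 depends on them.

\medskip\noindent{\bf Example 3.1.}
Let $T_{p,q}$, with $p,q\ne0$, be the sum of two vertical twist regions with $2p$ and $2q$ half twists. Orient it as part of a pretzel link bounding its pretzel surface. Its closure along the horizontal slope bounds an annulus. The closures at the neighboring admissible slopes are the pretzel links $P(2p,2q,2l)$, $l\in\mathbb Z$. Every component of these links has non-zero linking number with another one, so they have $\chi\le0$. By Corollary \ref{cor:closure}(1), $\chi$ strictly increases along the path toward the characteristic slope. So that slope is the horizontal one.

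Let $T=T_{1,-1}$. The links $P(2,-2,2l)$ are fibered with $\chi=-1$; see \cite[Theorem 6.7]{G3} and \cite[Example 3.2]{GHY}. Hence $x(T)+|n(T)|=1$. The double of $T$ is $P(2,-2,2,-2)$, which is a Hopf link with each component replaced by two antiparallel copies. It bounds two annuli, so $x(T)=0$ and $|n(T)|=1$. Thus this infinite family of fibered links is an instance of Corollary \ref{cor:closure}(3).

The link $P(2,-2,2,-4)=T_{1,-1}\cup T_{1,-2}$ is fibered \cite[Theorem 6.7]{G3}, and its tangles have the same characteristic slope. So Theorem \ref{thm:fiber} does apply to fibered links whose Conway sphere is not a plumbing sphere.

\medskip\noindent{\bf Example 3.2.}
For $m\ge2$, the Kinoshita--Terasaka knot $KT_{m,1}$ and its Conway mutant have genera $m$ and $2m-1$ \cite{G2, OS}. The two tangles of the mutation sphere are arborescent. They are essential, for otherwise one of them would be rational up to local knots, and mutation would preserve the genus.

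Mutation fixes every slope, so it acts on $\cT$ by $(r,n)\mapsto(r,\pm n)$. By Theorem \ref{thm:main}, the two tangles have the same characteristic slope, and
$$\min\{|n(T_1)|,|n(T_2)|\}=m-1 .$$
So the rays of $\cT$ are needed along their whole length.

\begin{proof}[Proof of Corollary \ref{cor:model}]
By Theorem \ref{thm:main}, it suffices to realize each vertex of $\cT$ by an essential arborescent tangle. Homeomorphisms of the sphere that preserve the incoming endpoints act transitively on admissible slopes. The mutation involution that exchanges the two incoming endpoints exchanges the two arcs of every admissible slope, so it sends $(r,n)$ to $(r,-n)$. Thus only $|n|$ matters. Example 3.2 realizes each positive value. The sum of two vertical twist regions with three half twists each is invariant under the involution, so it has $n=0$.
\end{proof}

\noindent{\bf Example 3.3.}
One crossing change unknots $KT_{m,1}$ \cite{OS}. Let $T$ be the tangle complementary to this crossing. It is essential, since it has no local knots and $KT_{m,1}$ is not a $2$-bridge knot. The unknot has $\chi=1$, so by Corollary \ref{cor:closure}(1) it is the closure $T(s(T))$. The knot $KT_{m,1}$ is a closure with $k=2$, and hence $x(T)+|n(T)|=2m-2$. So the formula in Corollary \ref{cor:closure}(1) can fail by an arbitrarily large amount at the excluded slope.

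\section{Proof of Theorems \ref{thm:main} and \ref{thm:norm}}

We return to the setting of Theorem \ref{thm:norm}. For a number $m$, let $\Gamma_m$ be the subgraph spanned by the vertices $c$ with $x_1(c)+x_2(c)\le m$.

\begin{lem}\label{lem:connected}
Each non-empty $\Gamma_m$ is connected.
\end{lem}

\begin{proof}
Choose a $\phi$-surface $F$ with $-\chi(F)=\|\phi\|$ and with as few components as possible. It is incompressible. Indeed, a compression would lower $-\chi$ unless it took place on a torus, and a compressible torus in $M$ is null-homologous. Let $C$ be a component of $\Gamma_m$. We show that $C$ contains the vertex of $F$, which proves the lemma.

Consider the $\phi$-surfaces $G$ such that $-\chi(G)\le m$, the vertex of $G$ lies in $C$, $G$ is transverse to $F$, and $\partial G\cap\partial F=\emptyset$. They exist by Lemma \ref{lem:glue}, after an isotopy near $\partial M$ that preserves $S$. Adjacent surfaces have adjacent traces, so Lemma \ref{lem:glue} also gives the following.

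\smallskip
$(*)$ Let $G'$ be a $\phi$-surface obtained from a surface adjacent to $G$ by discarding spheres. If $\chi(G')\ge\chi(G)$, then the vertex of $G'$ lies in $C$.

\smallskip
Since $F$ and $G$ are homologous, there is a locally constant function $h\colon M-(F\cup G)\to\mathbb Z$ that rises by $1$ on crossing $G$ positively and falls by $1$ on crossing $F$ positively. Choose $G$ to minimize first the number of circles of $F\cap G$, and then $\max h-\min h$. We rule out two cases.

\smallskip
{\bf Case A.} {\it Some circle of $F\cap G$ bounds a disk in $F$ or in $G$.}

Since $F$ is incompressible, the circle bounds a disk in $F$. Take an innermost such disk and surger $G$ along it. The result can be pushed off to be adjacent to $G$. It has at most one sphere component, which we discard. The new surface $G'$ has $\chi(G')\ge\chi(G)$ and meets $F$ in fewer circles. By $(*)$, this contradicts the choice of $G$.

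\smallskip
{\bf Case B.} {\it Case A does not occur, and $h$ takes at least three values.}

Let $U$ be the closure of the set where $h$ is largest. Its frontier consists of a subsurface $P\subset G$, whose normal points into $U$, and a subsurface $Q\subset F$, whose normal points out of $U$. Around a circle of $F\cap G$ the values of $h$ are $l+1,l,l-1,l$ for some $l$, so $U$ fills at most one of the four quadrants. Hence
$$G'=(G-P)\cup Q,\qquad F'=(F-Q)\cup P$$
are embedded surfaces dual to $\phi$. Their boundary curves are parallel to those of $F$, and
$$\chi(F')+\chi(G')=\chi(F)+\chi(G).$$
Neither has a sphere component, since an innermost piece of such a sphere would be a disk as in Case A. Therefore $-\chi(F')\ge\|\phi\|=-\chi(F)$, and so $\chi(G')\ge\chi(G)$.

Push $G'$ slightly in the direction of its normal. It becomes adjacent to $G$, and the part $U'$ of $M$ between them is $U$ together with a thin collar. The surface $G'$ meets $F$ in no more circles than $G$ does. Its function is $h-1$ on $U'$ and $h$ elsewhere, so the top value has disappeared. The thin collar lies on the positive side of $G$, where $h>\min h$, or on the positive side of $Q$, where $h=\max h-1>\min h$. So no lower value has appeared. By $(*)$, this again contradicts the choice of $G$.

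\smallskip
Thus $h$ takes at most two values. It follows that $G$ is disjoint from $F$ and adjacent to it. The vertex of $F$ lies in $\Gamma_m$, and it equals the vertex of $G$ or is joined to it by an edge. So it lies in $C$.
\end{proof}

In particular, $\Gamma$ is connected.

\begin{prop}\label{prop:distance}
The function $x_i$ takes its least value $x(M_i)\ge0$ at a single vertex $v_i$, and
$$x_i(c)=x(M_i)+d(c,v_i)\quad\text{for every vertex }c.$$
\end{prop}

\begin{proof}
Apply Lemmas \ref{lem:glue} and \ref{lem:connected} to the double $DM_i$. The least value of $2x_i$ is the norm of the doubled class, and every non-empty set $\{c: x_i(c)\le m\}$ spans a connected subgraph. By Lemma \ref{lem:edge}(2), no two minimizing vertices span an edge. So there is just one minimizing vertex $v_i$.

Let $c\ne v_i$. The subgraph where $x_i\le x_i(c)$ is connected and contains $v_i$, so it contains a neighbor $c'$ of $c$. By Lemma \ref{lem:edge}(2), $x_i(c')=x_i(c)-1$. Repeating this, we reach $v_i$ in $x_i(c)-x(M_i)$ steps. No path to $v_i$ is shorter, because $x_i$ changes by $1$ along each edge.
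\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:norm} and \ref{thm:main}]
By Lemma \ref{lem:glue} and Proposition \ref{prop:distance},
\begin{align*}
\|\phi\|&=x(M_1)+x(M_2)+\min_c\bigl(d(c,v_1)+d(c,v_2)\bigr)\\
&=x(M_1)+x(M_2)+d(v_1,v_2).
\end{align*}
Moreover, the vertex of any norm-minimizing $\phi$-surface lies on a shortest path from $v_1$ to $v_2$.

Suppose that $\phi$ is fibered. We may take $\partial S$ transverse to the fibers, and $S$ is not isotopic to a fiber because it separates. By the Roussarie--Thurston theorem \cite[Theorem 4]{T}, such an incompressible surface can be isotoped so that all its tangencies with the fibers are saddles. There are $-\chi(S)=2$ of them, and we may put them on different fibers. The trace of a regular fiber has no trivial circle, since there are no centers.

Take two regular fibers on either side of one saddle. They are adjacent, and the part of $S$ between their traces has index $-1$. Attaching this part to a spanning surface changes the complexity by $1$. So by Lemma \ref{lem:edge}(1) the two fibers have different vertices. Both fibers are norm-minimizing, and hence $v_1\ne v_2$.

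Theorem \ref{thm:main} follows from Lemma \ref{lem:tree}, with $x(T_i)=x(M_i)$ and $v(T_i)=v_i$. These numbers are integers because $a=2$.
\end{proof}

\section{Proof of Theorem \ref{thm:plumb}}

Let $L=T_1\cup T_2$. We first describe minimal surfaces for $L$.

Let $c_0,\dots,c_k$, with $k\ge1$, be consecutive vertices on the path from $v(T_1)$ to $v(T_2)$. Represent them by reduced systems, each adjacent to the next. The systems $c_{j-1}$ and $c_j$ divide $S$ into $A_j$ and $A_j'$, where the normal of $c_{j-1}$ points into $A_j$. Let $\Sigma_1\subset E(T_1)$ and $\Sigma_2\subset E(T_2)$ be optimal surfaces with traces $c_0$ and $c_k$. A closed surface in a ball separates, so it contributes nothing to the class $\phi$. We may therefore take $\Sigma_1$ and $\Sigma_2$ without closed components.

Insert a product $S\times[0,k+1]$ between $E(T_1)$ and $E(T_2)$, and put
\begin{equation}\label{eq:R}
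R=\Sigma_1\ \cup\ \bigcup_{j=0}^{k}\bigl(c_j\times[j,j+1]\bigr)\ \cup\ \bigcup_{j=1}^{k}\bigl(A_j\times\{j\}\bigr)\ \cup\ \Sigma_2 .
\end{equation}
By Lemma \ref{lem:index} and Proposition \ref{prop:distance},
$$-\chi(R)=x_1(c_0)+x_2(c_k)+k=-\chi(L).$$
The same equality holds if any of the $A_j$ are replaced by the corresponding $A_j'$.

\begin{proof}[Proof of Theorem \ref{thm:plumb}]
Suppose $s(T_1)\ne s(T_2)$, and take $c_j=(r_j,0)$ in (\ref{eq:R}). No circles occur, so $R$ has no closed components and is a minimal Seifert surface. The sphere at level $j$ meets $R$ exactly in the square $A_j$. One pair of opposite sides of $A_j$ is attached to the part of $R$ below this level, and the other pair to the part above. So $R$ is a plumbing along each of these spheres.

The first summand is $R_1=\Sigma_1\cup A_1$, with boundary $T_1(r_1)$. The last is $R_2=A_k\cup\Sigma_2$, with boundary $T_2(r_{k-1})$. Both are minimal by Theorem \ref{thm:sum}. The other summands are
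$$H_j=A_j\cup(c_j\times[j,j+1])\cup A_{j+1}.$$
In coordinates where $r_j=\infty$, the slopes $r_{j-1}$ and $r_{j+1}$ are integers. So $H_j$ is the standard annulus with $|r_{j-1}-r_{j+1}|=\Delta(r_{j-1},r_{j+1})$ half twists.

Conversely, suppose that a minimal surface is a plumbing along the Conway sphere. Push its square slightly to one side of the sphere, and then to the other. The two traces are the two pairs of opposite sides of the square, so they represent vertices $(r,0)$ and $(r',0)$ with $r\ne r'$. Both lie on the path from $v(T_1)$ to $v(T_2)$. Hence $s(T_1)\ne s(T_2)$.
\end{proof}

Let $\overline T$ be the mirror image of an essential tangle $T$ in its boundary sphere, with the strings reversed. Let $\psi$ be an orientation-preserving homeomorphism of the sphere that preserves the incoming and the outgoing endpoints. We write $L_\psi$ for the link obtained by gluing $\overline T$ to $T$ by $\psi$. In this link $v(\overline T)=\psi(v(T))$.

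\begin{proof}[Proof of Corollary \ref{cor:closure}(1), (2)]
Choose $\psi$ with $\psi(s(T))=r$, and apply the construction above to $L_\psi$. Let $R'$ be the part of $R$ up to and including the last square $A_k$. It is a Seifert surface for $T(r)$, and it is minimal by Theorem \ref{thm:sum}. It is the plumbing of $R_1,H_1,\dots,H_{k-1}$. The surface $\Sigma_1$ is optimal for $(s(T),0)$, so
$$-\chi(R_1)=1-\chi(\Sigma_1)=x(T)+|n(T)|.$$
Each $H_j$ adds $1$ to $-\chi$, which gives the formula in (1). The surface $\Sigma_1$ itself is a Seifert surface for $T(s(T))$, and $\chi(\Sigma_1)>\chi(R')$. This gives the inequality.

A link is fibered exactly when a minimal surface for it is a fiber surface. The annulus $H_j$ is a fiber surface exactly when it has two half twists. So (2) follows from Theorem \ref{thm:sum}.
\end{proof}

\section{Proof of Theorem \ref{thm:fiber}}

For sutured manifolds we follow \cite{G3}.

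\medskip\noindent{\bf Definition.}
Let $\Sigma$ be an optimal surface in $E(T)$, without closed components, whose trace is the reduced system $v(T)$. Let $w$ be a neighbor of $v(T)$, represented by a reduced system adjacent to the trace. The two systems divide $S$ into $A$ and $A'$, where the normal of the trace points into $A$. Cut $E(T)$ along $\Sigma$. Let $R_-$ be the union of $A$ and the front copy of $\Sigma$, and let $R_+$ be the union of $A'$ and the back copy. This defines a sutured manifold $W(\Sigma,w)$, whose sutures run along $w$ and the strings. We say that $T$ {\it fibers toward} $w$ if $W(\Sigma,w)$ is a product for some such $\Sigma$.

\medskip
Condition (1) of Theorem \ref{thm:fiber} is necessary by Theorem \ref{thm:norm}. So assume $k\ge1$, and form the surface (\ref{eq:R}) for the whole path from $c_0=v(T_1)$ to $c_k=v(T_2)$.

Cut $E(L)$ along the levels $1,\dots,k$, and then along the non-horizontal parts of $R$. We obtain pieces $W_0,\dots,W_k$, where
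$$W_0=W(\Sigma_1,c_1),\qquad W_k=W(\Sigma_2,c_{k-1}).$$
For $0<j<k$, the piece $W_j$ is $Y\times[j,j+1]$, where $Y$ is $S$ cut along $c_j$. We give it the sutured structure in which $R_-(W_j)$ consists of the front copy of $c_j\times[j,j+1]$, the part $A_j'$ at level $j$, and the part $A_{j+1}$ at level $j+1$. The surface $R_+(W_j)$ consists of the back copy, $A_j$ and $A_{j+1}'$.

\begin{lem}\label{lem:stack}
$L$ is fibered if and only if $W_0,\dots,W_k$ are all products. This holds for every choice of $\Sigma_1$ and $\Sigma_2$.
\end{lem}

\begin{proof}
Put $R^0=R^{k+1}=R$. For $1\le j\le k$, let $R^j$ be $R$ with $A_j$ replaced by $A_j'$. Then $R^{j+1}$ is obtained from $R^j$ by replacing $R_-(W_j)$ with $R_+(W_j)$. After they are pushed apart, $R^0,\dots,R^k$ are disjoint and cut $E(L)$ into sutured manifolds $N_0,\dots,N_k$. Here $N_j$ is the union of $W_j$ and a product neighborhood of the rest of $R^j$. The two are joined along rectangles and annuli that run from $R_-(N_j)$ to $R_+(N_j)$. If every $W_j$ is a product, then so is every $N_j$, and $L$ is fibered.

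Conversely, suppose that $L$ is fibered. We claim that $R^j$ has no closed component. The union $F$ of its non-closed components satisfies $\chi(F)\ge\chi(R^j)=\chi(L)$. So $F$ is a fiber, and in particular it is connected. A closed component $Z$ does not lie in $\Sigma_1$ or $\Sigma_2$, so it meets some level $i+\frac12$. It does so in circles of $c_i$, which are coherently oriented. An arc in this level that joins the two arcs of $c_i$ therefore has non-zero algebraic intersection with $Z$. Closing it up inside $F$ gives a loop in $S^3$ with non-zero algebraic intersection with $Z$. This is impossible, and the claim follows.

Thus the $R^j$ are disjoint minimal Seifert surfaces for a fibered link. They are parallel fibers, and each $N_j$ is a product. The annuli along which $W_j$ is attached are incompressible, since their cores are essential in $S$. In a product, such annuli and rectangles can be made vertical \cite{W}. Hence $W_j$ is a product.
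\end{proof}

\begin{lem}\label{lem:turn}
For $0<j<k$, the piece $W_j$ is a product if and only if $c_j$ is not a bad turn.
\end{lem}

\begin{proof}
We use the list at the end of Section 2. Every component of $W_j$ is a solid torus. A sutured solid torus is a product exactly when $R_-$ and $R_+$ are single annuli, each winding once along the core.

\smallskip
{\bf Case A.} {\it $c_j=(r,0)$.} Then $W_j$ is connected, and there are three possibilities for the neighbors $c_{j-1}$ and $c_{j+1}$.

If they are $D_p$ and $D_q$, then $R_-(W_j)$ consists of two strips joined at both ends. It is an annulus winding $|p-q|$ times along the core, and so is $R_+(W_j)$. So $W_j$ is a product exactly when $\Delta(D_p,D_q)=2$.

If they are $D_p$ and $D_\pm$, then $R_-(W_j)$ is an annulus parallel to the core of $Y$, with a strip and a rectangle attached as a tail. The same holds for $R_+(W_j)$. So $W_j$ is a product.

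If they are $D_+$ and $D_-$, then $R_-(W_j)$ consists of two annuli, and $W_j$ is not a product.

\smallskip
{\bf Case B.} {\it $c_j=(r,n)$ with $n\ne0$.} The neighbors are the two systems in (b). Over each component of $Y$, both $R_-$ and $R_+$ consist of one annulus parallel to the core, possibly enlarged by collars and a rectangle. So $W_j$ is a product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
If $L$ is fibered, then $k\ge1$, and Lemmas \ref{lem:stack} and \ref{lem:turn} give (2) and (3). Conversely, suppose that (1)--(3) hold. By (2) we can choose $\Sigma_1$ and $\Sigma_2$ so that $W_0$ and $W_k$ are products. The other pieces are products by (3) and Lemma \ref{lem:turn}. So $L$ is fibered by Lemma \ref{lem:stack}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closure}(3)]
The arcs of slopes $s(T)$ and $r_1$ form a square on the sphere. Rotation about one of its diagonals gives a homeomorphism $\psi$ that exchanges the two slopes and preserves the incoming endpoints. By Theorems \ref{thm:plumb} and \ref{thm:sum}, $L_\psi$ is fibered exactly when $T(r_1)$ is.

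The path from $v(T)$ to $\psi(v(T))$ runs down a ray, along one edge between slopes, and up a ray. (The two portions on rays are empty if $n(T)=0$.) It has no bad turn, and $\psi$ reverses it. By Theorem \ref{thm:fiber}, $L_\psi$ is fibered exactly when $T$ fibers toward the second vertex of this path. If $n(T)\ne0$, that vertex does not depend on $r_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} M. Bestvina, K.-U. Bux and D. Margalit: {\it The dimension of the Torelli group}, J. Amer. Math. Soc., 23 (2010), 61--105.

\bibitem{BIRS} D. Buck, K. Ishihara, M. Rathbun and K. Shimokawa: {\it Band surgeries and crossing changes between fibered links}, arXiv:1304.6781.

\bibitem{C} A. V. Cigna: {\it The Thurston norm of 2-bridge link complements}, arXiv:2407.11759.

\bibitem{EN} D. Eisenbud and W. Neumann: Three-dimensional link theory and invariants of plane curve singularities, Ann. of Math. Studies 110, 1985.

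\bibitem{G1} D. Gabai: {\it The Murasugi sum is a natural geometric operation}, Contemp. Math., 20 (1983), 131--143; {\it II}, Contemp. Math., 44 (1985), 93--100.

\bibitem{G2} D. Gabai: {\it Genera of the arborescent links}, Mem. Amer. Math. Soc., 59 (1986), no. 339, 1--98.

\bibitem{G3} D. Gabai: {\it Detecting fibred links in $S^3$}, Comment. Math. Helv., 61 (1986), 519--555.

\bibitem{GHY} H. Goda, M. Hirasawa and R. Yamamoto: {\it Almost alternating diagrams and fibered links in $S^3$}, arXiv:math/9904043.

\bibitem{H} A. Hatcher: {\it The cyclic cycle complex of a surface}, arXiv:0806.0326.

\bibitem{HT} A. Hatcher and W. Thurston: {\it Incompressible surfaces in 2-bridge knot complements}, Invent. Math., 79 (1985), 225--246.

\bibitem{HM} M. Hirasawa and K. Murasugi: {\it Genera and fibredness of Montesinos knots}, Pacific J. Math., 225 (2006), 53--83.

\bibitem{K} O. Kakimizu: {\it Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J., 22 (1992), 225--236.

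\bibitem{Ko} T. Kobayashi: {\it Uniqueness of minimal genus Seifert surfaces for links}, Topology Appl., 33 (1989), 265--279.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o: {\it Knot Floer homology, genus bounds, and mutation}, arXiv:math/0303225.

\bibitem{ST1} M. Scharlemann and A. Thompson: {\it Finding disjoint Seifert surfaces}, Bull. London Math. Soc., 20 (1988), 61--64.

\bibitem{ST2} M. Scharlemann and A. Thompson: {\it Link genus and the Conway moves}, Comment. Math. Helv., 64 (1989), 527--535.

\bibitem{S} H. Schubert: {\it Knoten und Vollringe}, Acta Math., 90 (1953), 131--286.

\bibitem{Sc} J. Schultens: {\it The Kakimizu complex of a surface}, arXiv:1401.2111.

\bibitem{Ta} S. A. Taylor: {\it Comparing 2-handle additions to a genus 2 boundary component}, arXiv:0806.1572.

\bibitem{T} W. Thurston: {\it A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc., 59 (1986), no. 339, 99--130.

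\bibitem{W} F. Waldhausen: {\it On irreducible 3-manifolds which are sufficiently large}, Ann. of Math., 87 (1968), 56--88.

\end{thebibliography}
\end{document}
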